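\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Sharp estimates for convex maps]{Sharp boundary estimates for convex maps of the unit ball and the Muir--Suffridge conjecture in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a normalized biholomorphism from the unit ball of a complex Hilbert space onto a convex domain. We prove that $F$ has modulus of continuity $O(1/\log(1/t))$ in the chordal metric, and that it is H\"older continuous with exponent $1/(4R)$ on the set where $\|F\|\le R$. The constants depend neither on $F$ nor on the dimension, and both the modulus and the exponent are optimal in every dimension greater than one. We deduce that the homeomorphic extension theorem of Bracci and Gaussier, which settled the Muir--Suffridge conjecture in $\C^n$, holds in every Hilbert space.
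\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a complex Hilbert space, of finite or infinite dimension, and let $\B$ be its open unit ball. By a {\sl convex map} we mean a biholomorphism $F$ from $\B$ onto a convex domain $D\subset\HH$ with $F(0)=0$. It is {\sl normalized} if $dF_0$ is the identity. A point $\xi\in\partial\B$ is an {\sl infinite discontinuity} of $F$ if $\|F(z)\|\to\infty$ as $z\to\xi$. The domain $D$ may be unbounded and need not have smooth boundary.

For $\HH=\C^n$, Muir and Suffridge \cite{MS} conjectured that a convex map is continuous up to $\partial\B$ apart from at most two infinite discontinuities, and that two occur only for analogues of the strip map. Bracci and Gaussier proved this in \cite{BG2}, after treating the bounded case in \cite{BG1}. They showed moreover that, off the infinite discontinuities, the extension is a homeomorphism onto $\overline D$. With Zimmer \cite{BGZ1}, they then obtained homeomorphic extension for all Gromov hyperbolic convex domains of $\C^n$.

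These theorems give no modulus of continuity, and their proofs use local compactness. When $D\subset\C^n$ is bounded, Zimmer \cite{Z2} proved that it is $m$-convex for some $m$, so a theorem of Mercer \cite{Me} shows that $F$ is bi-H\"older with an unspecified exponent. Further H\"older estimates are due to Liu, Wang and Zhou \cite{LWZ} and to Sarkar \cite{Sa}, whose exponents are expressed in terms of $m$. In one variable, logarithmic moduli of continuity go back to the work of Gehring and Pommerenke \cite{GP} on Nehari's class, which contains the convex maps.

In this paper we find the optimal boundary regularity of convex maps. On $\HH\cup\{\infty\}$ we use the chordal metric, which is complete:
\[
\chi(w,w')=\frac{\|w-w'\|}{\sqrt{1+\|w\|^2}\sqrt{1+\|w'\|^2}},\qquad
\chi(w,\infty)=\frac1{\sqrt{1+\|w\|^2}}.
\]

\begin{theorem}\label{main}
Let $F$ be a normalized convex map and let $z\ne z'$ be points of $\B$. Then
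\begin{equation}\label{E1}
\chi(F(z),F(z'))\le \frac{C}{\log(4/\|z-z'\|)}.
\end{equation}
If $R\ge 1/2$ and $\|F(z)\|,\|F(z')\|\le R$, then
\begin{align}
\|F(z)-F(z')\|&\le C_R\,\|z-z'\|^{1/(4R)},\label{E2}\\
\|z-z'\|^2&\le CR\,\|F(z)-F(z')\|.\label{E3}
\end{align}
Here $C$ is an absolute constant and $C_R$ depends only on $R$.

If $\dim\HH\ge2$, the order of the modulus in \eqref{E1} is optimal, and so are the exponents in \eqref{E2} and \eqref{E3} for every $R>1/2$, even if the constants are allowed to depend on $F$.
\end{theorem}

The substance of the theorem lies in \eqref{E1} and \eqref{E2}; inequality \eqref{E3} follows from a classical argument, as in \cite{Me}. Since the dimension plays no role, we can extend \cite[Theorem 1.2]{BG2} to Hilbert spaces. Write $B(w,r)$ for the open ball of center $w$ and radius $r$. The number of {\sl components at $\infty$} of $D$ is the supremum over $r$ of the number of unbounded components of $D\setminus\overline{B(0,r)}$.

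\begin{theorem}\label{hilbert}
Let $F:\B\to D$ be a convex map and let $\mathcal S$ be its set of infinite discontinuities. Then $\mathcal S$ has at most two points, and $F$ extends to a homeomorphism from $\overline\B\setminus\mathcal S$ onto $\overline D$. The number of points of $\mathcal S$ equals the number of components at $\infty$ of $D$, and $\mathcal S$ is empty exactly when $D$ is bounded.
\end{theorem}

For bounded images we also obtain the best exponent in terms of inner and outer radii.

\begin{theorem}\label{radii}
Let $F:\B\to D$ be a convex map with $B(0,r_1)\subset D\subset B(0,r_2)$, where $0<r_1<r_2$. Then $F$ is H\"older continuous on $\B$ with exponent $\frac1\pi\arcsin(r_1/r_2)$. If $\dim\HH\ge2$, this exponent is optimal for every $r_1$ and $r_2$.
\end{theorem}

The proof also quantifies Zimmer's theorem in the case of the ball: a bounded convex domain biholomorphic to $\B$ is $m$-convex for {\sl every} $m>2$ (Proposition \ref{width}).

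Our main tool is the reciprocal $\rho$ of the Kobayashi length of a constant vector in $D$. Convexity of $D$ makes $\rho$ concave, while the curvature of the ball gives a negative upper bound for $\Delta\log\rho$ on every complex line. Together these two facts force $\rho$ to decay at the boundary. Negative bisectional curvature was used to restrict the boundary of a convex domain in \cite{BGZ2}, and square root behavior for convex images of the ball containing suitable half-planes appears in \cite{Z1}. To reach the exact exponent at corners, we follow $\rho$ along two curves that run close to the two edges of a planar slice.

The paper is organized as follows. Section \ref{prelim} collects the properties of the Kobayashi metric that we need. In Section \ref{continuous} we prove \eqref{E1} and \eqref{E3}, and in Section \ref{infinite} we deduce Theorem \ref{hilbert}. Section \ref{slices} contains the estimate on a single slice. In Section \ref{segments} we apply it to a chain of slices along a segment ending at the boundary. Section \ref{final} completes the proofs of Theorems \ref{main} and \ref{radii}.

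\section{Hyperbolic geometry of the ball and of its convex images}\label{prelim}

In this section we fix notation and prove some elementary estimates. Throughout the paper, $C$ and $c$ denote positive constants which may change from line to line.

\subsection{The ball} We refer to \cite{FV,GR} for the following facts. The Kobayashi metric and distance of $\B$ are given by
\begin{gather*}
k_\B(z;v)^2=\frac{\|v\|^2}{1-\|z\|^2}+\frac{|\langle v,z\rangle|^2}{(1-\|z\|^2)^2},\\
\cosh K_\B(z,z')=\frac{|1-\langle z,z'\rangle|}{\sqrt{(1-\|z\|^2)(1-\|z'\|^2)}}.
\end{gather*}
The automorphisms act transitively. Any two points lie on a geodesic line, and this line lies in a holomorphically and isometrically embedded disc. The sections of $\B$ by finite-dimensional linear subspaces are totally geodesic, with sectional curvatures at most $-1$.

The function $d(z,z')=|1-\langle z,z'\rangle|^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Ru}. We have $\|z-z'\|^2\le2d(z,z')^2$ and
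\begin{equation}\label{dK}
d(z,z')^2=\frac{\cosh K_\B(z,z')}{\cosh K_\B(0,z)\cosh K_\B(0,z')}.
\end{equation}

\subsection{Concavity} If $f$ is positive and concave on $[0,L)$, then
\begin{equation}\label{conc}
f(x)\ge(1-x/L)f(0),\qquad\text{and so}\qquad(\log f)'(0)\ge-1/L.
\end{equation}
Consequently, if $f$ is positive and concave on a convex set which contains the ball of center $w$ and radius $r$ for some norm $|\cdot|$, then on that set
\begin{equation}\label{conc2}
|f(w')-f(w)|\le f(w)\,|w'-w|/r.
\end{equation}

Let $F:\B\to D$ be a convex map and $G=F^{-1}$. We write $k$ and $K$ for the Kobayashi metric and distance of $D$, and $\delta(w)$ for the distance from $w$ to $\partial D$. The function $\delta$ is concave. For $v\ne0$, let $\delta(w;v)$ be the largest $r$ such that $w+\zeta v\in D$ whenever $|\zeta|<r$. As in \cite{Gr},
\begin{equation}\label{graham}
\frac1{2\delta(w;v)}\le k(w;v)\le\frac1{\delta(w;v)}.
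\end{equation}
The upper bound is clear. If $w+\zeta v\notin D$, the Hahn--Banach theorem gives a complex affine map of $D$ into the right half-plane which vanishes at $w+\zeta v$. Hence $k(w;v)\ge1/(2|\zeta|)$, which is the lower bound.

We put
\[
\rho_v(w)=\frac1{k(w;v)},\qquad W(w)=\sup_{\|v\|=1}\rho_v(w).
\]
Thus $\|v\|\le W(w)k(w;v)$ for all $v$, and
\begin{equation}\label{dF}
\|dF_z\|\le \frac{W(F(z))}{1-\|z\|}.
\end{equation}

\begin{lemma}\label{basic}
The functions $\rho_v$ are concave and the Kobayashi balls of $D$ are convex. For $w,w'\in D$,
\begin{equation}\label{growth}
k(w;w'-w)\le\tfrac12\big(e^{2K(w,w')}-1\big).
\end{equation}
If $F$ is normalized, then $B(0,1/2)\subset D$ and
\begin{equation}\label{norm}
W(w)\le1+2\|w\|,\qquad \|w\|\le\tfrac12e^{2K(0,w)},\qquad\delta(w)\ge\tfrac12e^{-2K(0,w)}.
\end{equation}
\end{lemma}

\begin{proof}
The number $\rho_v(w)$ is the supremum of the $t>0$ for which some holomorphic $\varphi:\D\to D$ has $\varphi(0)=w$ and $\varphi'(0)=tv$. Similarly, $K(w,w')\le r$ if and only if some such $\varphi$ has $\varphi(0)=w$ and $\varphi(\tanh r)=w'$. Taking convex combinations of discs gives the first two assertions, which are classical.

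Let $f$ be positive, continuous and concave on $D$. It has a supporting affine function at $w$, and this is the real part of a holomorphic map of $D$ into the right half-plane. By the Schwarz lemma,
\[
f(w')\le e^{2K(w,w')}f(w).
\]
If $\gamma$ is the unit speed geodesic from $w$ to $w'$, taking $f=\rho_v$ with $v=\gamma'(s)$ gives $k(w;\gamma'(s))\le e^{2s}$. Integration yields \eqref{growth}.

If $F$ is normalized then $k(0;v)=\|v\|$, so $B(0,1/2)\subset D$ by \eqref{graham}. The three estimates in \eqref{norm} now follow from \eqref{conc2}, from \eqref{growth}, and from the choice $f=\delta$, respectively.
\end{proof}

\subsection{Slices} Fix a unit vector $v$. To a complex line $\zeta\mapsto p+\zeta b$ meeting $D$ we associate
\begin{equation}\label{slice}
\begin{gathered}
\Sigma=\{\zeta\in\C:p+\zeta b\in D\},\\
\lambda(\zeta)=k(p+\zeta b;b),\qquad\rho(\zeta)=\rho_v(p+\zeta b).
\end{gathered}
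\end{equation}
The {\sl slice} $\Sigma$ is convex, and $\rho$ is smooth, positive and concave on it. If $\delta_\Sigma$ denotes the distance to $\partial\Sigma$, then $1/(2\delta_\Sigma)\le\lambda\le1/\delta_\Sigma$. We write $\lambda_U$ and $K_U$ for the Poincar\'e density and distance of a planar domain $U$, with $\lambda_\D(0)=1$.

\begin{lemma}\label{curv}
On $\Sigma$ we have $\Delta\log\rho\le-2\lambda^2$.
\end{lemma}

\begin{proof}
Fix $\zeta_0\in\Sigma$. Composing $G$ with an automorphism of $\B$, we can write $1/\rho=k_\B(z;V)$ and $\lambda=k_\B(z;z')$, where $z(\zeta)$ and $V(\zeta)$ are holomorphic and $z(\zeta_0)=0$. With $e=V(\zeta_0)/\|V(\zeta_0)\|$,
\[
-\log\rho\ge\log|\langle V,e\rangle|-\tfrac12\log(1-\|z\|^2),
\]
and equality holds at $\zeta_0$. At that point the Laplacian of the right side is $2\|z'(\zeta_0)\|^2=2\lambda(\zeta_0)^2$.
\end{proof}

The next lemma is a form of the Schwarz--Pick lemma for derivatives.

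\begin{lemma}\label{stable}
Let $U\subset\Sigma$ be a simply connected domain and $g=1-\lambda/\lambda_U$. Then $0\le g(\zeta)\le5e^{4K_U(\zeta,\zeta_0)}g(\zeta_0)$ for all $\zeta,\zeta_0\in U$.
\end{lemma}

\begin{proof}
Holomorphic maps decrease the Kobayashi metric, so $g\ge0$. Identify $(U,\zeta_0)$ with $(\D,0)$ and take $z(\zeta)$ as in the previous proof. The function $f=\langle z,z'(0)\rangle/\|z'(0)\|$ maps $\D$ into $\D$, with $f(0)=0$ and $f'(0)=1-g(0)$. Moreover, for $|\zeta|=r$,
\[
1-g(\zeta)\ge|f'(\zeta)|\,\frac{1-r^2}{1-|f(\zeta)|^2}.
\]
Write $f=\zeta(1-h)$, so that $\re h\ge0$ and $h(0)=g(0)$. With $x=g(0)/(1-r)^2$ we then have $|h|\le(1-r^2)x$ and $|h'|\le2x$. Hence $|f'|\ge1-3x$ and $1-|f|^2\le(1-r^2)(1+2x)$. Thus $g(\zeta)\le5x$, and it remains to note that $1/(1-r)\le e^{2K_\D(0,\zeta)}$.
\end{proof}

\section{Continuous extension of convex maps}\label{continuous}

In this section $F$ is normalized and all constants are absolute. Let $\ell(w)$ be the Kobayashi length of the segment $[0,w]$.

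\begin{lemma}\label{ray}
Let $R\ge1$ and let $w\in D$ satisfy $\|w\|\le R$. Then
\begin{enumerate}
\item $\ell((1-\tau)w)\le2R\log(1/\tau)$ for $0<\tau\le1$,
\item $\ell(w)\le2R(1+2K(0,w))$,
\item $W(w)\le CRe^{-c\ell(w)/R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By concavity and \eqref{norm}, $\delta((1-\tau)w)\ge\frac12\max\{\tau,e^{-2K(0,w)}\}$. Integrating \eqref{graham} gives (1) and (2).

For (3), assume $w\neq0$ and use the notation \eqref{slice} for the line $\zeta\mapsto(1-\zeta)w$. The function $\tau/\delta_\Sigma(\tau)$ is nondecreasing on $(0,1]$ and at most $2R$. Let $a_j$ be its value at $\tau_j=4^{-j}$, so that $\ell(w)\le(\log4)\sum_{j\ge0}a_j$. Call $j\ge4$ {\sl good} if $a_j\ge\frac34a_{j-4}$. The other indices $j\geq4$ satisfy $a_j\le3(a_{j-4}-a_j)$, and these bounds telescope. If $N$ is the number of good indices, we get
\begin{equation}\label{count}
\ell(w)\le CR(1+N).
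\end{equation}

Let $j$ be good and $r=\delta_\Sigma(\tau_j)$. On the disc $|\zeta-\tau_j|\le r/2$ we have $\lambda\ge1/(3r)$, so $\Delta\log\rho\le-2/(9r^2)$ by Lemma \ref{curv}. Averaging over the boundary circle, we find a point $\zeta$ on it with $\rho(\zeta)\le e^{-1/72}\rho(\tau_j)$. The dilation with center $\tau_{j+1}$ and ratio $341$ sends $\tau_j$ to $\tau_{j-4}$. It sends $\zeta$ into $\Sigma$, because
\[
\delta_\Sigma(\tau_{j-4})\ge\tfrac34\,4^4r>341r/2.
\]
By \eqref{conc}, $\rho(\zeta)\ge\frac{340}{341}\rho(\tau_{j+1})$. Therefore $\rho(\tau_{j+1})\le e^{-1/100}\rho(\tau_j)$.

Again by \eqref{conc}, $\rho(\tau)/(1-\tau)$ is nondecreasing on $[0,1)$. Hence
\[
\rho_v(w)=\rho(0)\le\tfrac43e^{-N/100}\rho(1/4)\le4Re^{-N/100},
\]
and (3) follows from \eqref{count}.
\end{proof}

\begin{proposition}\label{rough}
If $R\ge1$ and $\|F(z)\|,\|F(z')\|\le R$, then
\[
\|F(z)-F(z')\|\le CR\,\|z-z'\|^{c/R}.
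\]
\end{proposition}

\begin{proof}
Let $w=F(z)$, $w'=F(z')$, and let $N$ be the integer part of $\frac1{10}\log(1/\|z-z'\|)$. If $N<R$, the trivial bound $2R$ suffices. So assume $N\ge R$. We must show that $\|w-w'\|\le CRe^{-cN/R}$.

If $1-\|z\|\ge e^{-5N}$, then $K(w,w')\le2e^{-5N}$, and we conclude by \eqref{growth} and \eqref{norm}. Otherwise $d(z,z')\le2e^{-2N}$, and both $K(0,w)$ and $K(0,w')$ are at least $2N$.

Since Kobayashi balls are convex, $K(0,\cdot)$ is nondecreasing along $[0,w]$. For an integer $j\ge0$, let $w_j$ be the first point of this segment with $K(0,w_j)=j$, or $w_j=w$ if there is none. Put $s_j=\ell(w_j)$ and $x_j=e^{-s_j/(C_0R)}$. By Lemma \ref{ray}, we can fix $C_0$ so that
\begin{equation}\label{xj}
\|w-w_j\|\le Rx_j,\qquad W(w_j)\le CRx_j^9.
\end{equation}
Define $w_j',s_j',x_j'$ in the same way from $w'$. The $x_j$ are nonincreasing and lie in $(0,1]$, so
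\[
\sum_{j\ge0}\sum_{i\ge1}i^{-3}(x_j-x_{j+i})\le\sum_{i\ge1}i^{-2}<2,
\]
and likewise for $x_j'$. Hence we can fix $j\in[N,2N)$ such that $x_j-x_{j+i}$ and $x_j'-x_{j+i}'$ are at most $4i^3/N$ for all $i\ge1$.

We claim that
\begin{equation}\label{sj}
s_{j+i}-s_j\le Ci^6x_j^{-2}\qquad(i\ge1).
\end{equation}
If $8i^3\le Nx_j$, then $x_{j+i}\ge x_j/2$, and
\[
s_{j+i}-s_j=C_0R\log(x_j/x_{j+i})\le8C_0Ri^3/(Nx_j)\le 8C_0i^3/x_j.
\]
If $8i^3>Nx_j$, then Lemma \ref{ray}(2) gives $s_{j+i}\le CN(N+i)\le Ci^6x_j^{-2}$. This proves \eqref{sj}.

For each $i\geq1$ with $j+i-1\le K(0,w)$, cut $[w_{j+i-1},w_{j+i}]$ into at most $1+s_{j+i}-s_j$ arcs of Kobayashi length at most $1$. By \eqref{dK}, the images under $G$ of the ends of such an arc are at $d$-distance at most $Ce^{-j-i}$. Summing and using \eqref{sj}, we obtain $d(G(w_j),z)\le Ce^{-j}x_j^{-2}$. The same holds with primes.

Suppose, say, that $x_j\le x_j'$. Then $d(G(w_j),G(w_j'))\le Ce^{-j}x_j^{-2}$, so $\cosh K(w_j,w_j')\le Cx_j^{-4}$ by \eqref{dK}. Now \eqref{growth} and \eqref{xj} give $\|w_j-w_j'\|\le CRx_j$. Therefore $\|w-w'\|\le CRx_j'$, and $x_j'\le e^{-N/(C_0R)}$ because $s_j'\ge j\geq N$.
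\end{proof}

\begin{proof}[Proof of \eqref{E1}]
Since $\chi\le1$, we may assume that $L=\log(1/\|z-z'\|)\ge1$. Let $w=F(z)$ and $w'=F(z')$, with $\|w\|\le\|w'\|$, and put $R=1+\|w\|$. Let $c_1$ be a small constant. If $R\ge c_1L$, then $\chi(w,w')\le2\chi(w,\infty)\le C/L$.

Assume $R<c_1L$. If a point $z''\in[z,z']$ had $\|F(z'')-w\|=R$, Proposition \ref{rough} would give $R\le CRe^{-c/c_1}$, which is false for small $c_1$. So $\|w'\|\le2R$, and the same proposition yields
\[
\chi(w,w')\le2R^{-2}\|w-w'\|\le CR^{-1}e^{-cL/R}\le C/L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{E3}]
By \eqref{norm}, $1-\|G(w)\|^2\le4e^{-2K(0,w)}\le8\delta(w)$. Hence
\[
\|dG_w(v)\|\le\sqrt{1-\|G(w)\|^2}\;k(w;v)\le\sqrt{8/\delta(w)}\,\|v\|.
\]
In particular $\|dG\|\le4/\sqrt\tau$ on $(1-\tau)D$. Let $w=F(z)$, $w'=F(z')$ and $\tau=\|w-w'\|/(2R)$. Integrating along the broken line through $w$, $(1-\tau)w$, $(1-\tau)w'$, $w'$ gives $\|z-z'\|\le24R\sqrt\tau$, which is \eqref{E3}.
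\end{proof}

\section{Infinite discontinuities}\label{infinite}

In this section we prove Theorem \ref{hilbert}. After an invertible linear change, we may assume that $F$ is normalized. The following lemma adapts the use of commuting translations in \cite{BG2,BGZ1}. It also replaces the compactness of the sphere.

\begin{lemma}\label{opposite}
Let $a_n,b_n\in D$ tend to $\infty$, with $\|G(a_n)-G(b_n)\|\ge\eta>0$ for all $n$. Then $a_n/\|a_n\|+b_n/\|b_n\|\to0$.
\end{lemma}

\begin{proof}
Fix a large $L$. For large $n$, choose $a=sa_n$ and $b=tb_n$ with $s,t\in(0,1)$ and $K(0,a)=K(0,b)=L$. By \eqref{norm}, $a$ and $b$ stay bounded, so $s,t\to0$ as $n\to\infty$. Thus, for large $n$, we have $a+b\in D$ and $\delta\ge1/4$ on $[0,2a]\cup[0,2b]$. In particular $\|a\|\ge L/4$.

Convexity of Kobayashi balls gives $K(a,a_n)\le K(0,a_n)$. So by \eqref{dK}, $d(G(a),G(a_n))^2\le1/\cosh L$, and the same holds for $b$. If $L$ is large, it follows that $d(G(a),G(b))\ge\eta/2$.

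The map $w\mapsto a+(1-s)w$ sends $D$ into itself. Hence, for large $n$,
\[
K(a,a+b)\le K(0,b/(1-s))\le L+1,
\]
and similarly $K(b,a+b)\le L+1$. By \eqref{dK} and the triangle inequality,
\[
\frac\eta2\le d(G(a),G(b))\le2\Big(\frac{e}{\cosh K(0,a+b)}\Big)^{1/2}.
\]
Thus $\|a+b\|\le C_\eta$, with $C_\eta$ independent of $L$. For large $n$ we conclude that
\[
\Big\|\frac{a_n}{\|a_n\|}+\frac{b_n}{\|b_n\|}\Big\|\le\frac{2\|a+b\|}{\|a\|}\le\frac{8C_\eta}L.
\]
Since $L$ is arbitrarily large, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
By \eqref{E1}, $F$ extends to a continuous map $\overline\B\to\overline D\cup\{\infty\}$, and $\mathcal S$ is the preimage of $\infty$. By \eqref{E3}, $G$ extends continuously to $\overline D$. By continuity, the two extensions are mutually inverse maps between $\overline\B\setminus\mathcal S$ and $\overline D$.

Three unit vectors cannot have all their pairwise sums small. So by Lemma \ref{opposite}, there are no three sequences tending to $\infty$ in $D$ whose images under $G$ stay pairwise a fixed distance apart. In particular $\mathcal S$ has at most two points.

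Moreover, if $w_n\to\infty$ in $D$, then $\{G(w_n)\}$ is totally bounded. Otherwise we could pass to a subsequence with uniformly separated images, and take the three sequences $w_n$, $w_{n+1}$, $w_{n+2}$. Hence a subsequence of $G(w_n)$ converges, necessarily to a point of $\mathcal S$. This shows that $F$ is bounded outside every neighborhood of $\mathcal S$, and that $\mathcal S$ is empty exactly when $D$ is bounded.

Given $r$, choose $\eta$ so small that the connected sets $F(\B\cap B(\xi,\eta))$, $\xi\in\mathcal S$, avoid $\overline{B(0,r)}$. These sets are unbounded and the rest of $D$ is bounded. So the unbounded components of $D\setminus\overline{B(0,r)}$ are the components that contain them. This settles the count when $\mathcal S$ has at most one point.

Suppose $\mathcal S=\{\xi_1,\xi_2\}$. By Lemma \ref{opposite} and the Cauchy criterion, $F/\|F\|$ tends to a unit vector $e$ at $\xi_1$ and to $-e$ at $\xi_2$. For large $r$, the function $\re\langle w,e\rangle$ therefore has no zero on $D\setminus\overline{B(0,r)}$, and it has opposite signs on the two sets above. So there are two unbounded components.
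\end{proof}

\section{Slices through a boundary point}\label{slices}

In this section we show that, on a slice with $0\in\partial\Sigma$, the function $\rho$ decays essentially at least as fast as $|\zeta|^{1/2}$. The error is small when the slice is close to a sector and is almost isometrically embedded. Put
\[
S(\beta,r)=\{\zeta:0<|\zeta|<r,\ |\arg\zeta|<\beta\}.
\]

We first record the Poincar\'e density of a truncated sector
\[
U=\{\zeta:0<|\zeta|<r,\ -\Theta_-<\arg\zeta<\Theta_+\},\qquad\Theta_++\Theta_-=\pi a\le\pi.
\]
A power map sends $U$ onto the upper half of $\D$, whose density at $z$ is $|1-z^2|/(2(1-|z|^2)\im z)$. Let $y$ be the angle between $\zeta$ and the nearer side of $U$. Then, for $|\zeta|\le r/2$,
\begin{equation}\label{sector}
\frac1{2a\sin(y/a)}\le|\zeta|\lambda_U(\zeta)\le\frac{1+2|\zeta|/r}{2a\sin(y/a)}.
\end{equation}

\begin{proposition}\label{edges}
For every $\beta_0>0$ there are $\phi_*,L_*,C>0$, depending only on $\beta_0$, with the following property. Let $p\in\partial D$ and let $\Sigma,\lambda,\rho$ be as in \eqref{slice}. Let $\beta\in[\beta_0,\pi/2]$, $L=t_2-t_1\ge L_*$ and $\eta\in[1/L,1]$. Assume that $S(\beta,e^{t_2+L/4})\subset\Sigma$ and
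\begin{equation}\label{fast}
e^t\lambda(e^t)\ge(1-\eta)\frac\pi{4\beta}\qquad(t_1-L/2\le t\le t_2).
\end{equation}
Then for all $\phi_1,\phi_2\in[L^{-5/6},\phi_*]$ there are points $\zeta_j^\pm\in\Sigma$, $j=1,2$, with
\begin{equation}\label{points}
|\zeta_j^\pm|=e^{t_j},\quad|\arg\zeta_j^\pm\mp(\beta-\phi_j)|\le C\eta,\quad\delta_\Sigma(\zeta_j^\pm)\ge\tfrac12\phi_je^{t_j},
\end{equation}
such that
\begin{multline}\label{gain}
\log\frac{\rho(\zeta_2^+)\rho(\zeta_2^-)}{\phi_2}-\log\frac{\rho(\zeta_1^+)\rho(\zeta_1^-)}{\phi_1}\\
\ge L-C\big(\eta L^{6/7}+\phi_1^{1/20}+\phi_2^{1/20}\big).
\end{multline}
\end{proposition}

Note that \eqref{fast} is no restriction when $\eta=1$.

\begin{proof}
We take $\phi_*$ small and $L_*$ large. Put $\alpha=2\beta/\pi$ and, for $\zeta=e^{t+i\vartheta}\in\Sigma$,
\[
u(t,\vartheta)=\log\rho(\zeta),\qquad\Lambda(t,\vartheta)=e^t\lambda(\zeta).
\]
Lemma \ref{curv} becomes $u_{tt}+u_{\vartheta\vartheta}\le-2\Lambda^2$.

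For $t<t_2+L/4$, let $(-\theta_-(t),\theta_+(t))$ be the largest interval around $0$ on which $e^{t+i\vartheta}\in\Sigma$. Since $\Sigma$ is convex and $0\in\partial\Sigma$, the functions $\theta_\pm$ are nonincreasing and $\theta_++\theta_-\le\pi$. Also $\theta_\pm\ge\beta$.

\smallskip
{\sl Step 1: the angles.} On the positive real axis, the quantity $a\sin(y/a)$ in \eqref{sector} equals
\[
h(\Theta_+,\Theta_-)=\frac{\Theta_++\Theta_-}\pi\sin s,\qquad s=\frac{\pi\Theta_+}{\Theta_++\Theta_-}.
\]
The function $h$ is symmetric, $h\le1$, $h(\beta,\beta)=\alpha$, and $\partial h/\partial\Theta_-=(\sin s-s\cos s)/\pi$. This derivative is bounded below for $s\in[\beta_0,\pi]$. So for $\Theta_\pm\ge\beta$,
\begin{equation}\label{h}
\alpha/h(\Theta_+,\Theta_-)\le1-c(\Theta_++\Theta_--2\beta).
\end{equation}
Apply \eqref{sector} and \eqref{h} with $\Theta_\pm=\theta_\pm(t_1)$, $r=e^{t_1}$ and $\zeta=e^{t_1-L/2}$. Since $\lambda\le\lambda_U$ and $e^{-L/2}\le\eta$, comparison with \eqref{fast} gives
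\begin{equation}\label{angles}
\beta\le\theta_\pm(t)\le\beta+C\eta\qquad(t_1\le t<t_2+L/4).
\end{equation}

On $I=[t_1,t_2]$ define
\begin{gather*}
m(t)=\min\{\phi_1^{-6/5}+t-t_1,\ \phi_2^{-6/5}+t_2-t\},\qquad\phi(t)=m(t)^{-5/6},\\
\Theta_\pm(t)=\int_0^1\theta_\pm\big(t+2\log m(t)+s\big)\,ds.
\end{gather*}
Then $\phi(t_j)=\phi_j$, $\phi\le\max\{\phi_1,\phi_2\}$ and $m\le2L$. The function $t+2\log m(t)$ is increasing, so $\Theta_\pm$ are Lipschitz and nonincreasing. Moreover $\Sigma$ contains
\[
U_t=\{\zeta:0<|\zeta|<m(t)^2e^t,\ -\Theta_-(t)<\arg\zeta<\Theta_+(t)\}.
\]
Let $\epsilon=\theta_++\theta_--\Theta_+-\Theta_-\ge0$. The number $\epsilon(t)$ is at most the decrease of $\theta_++\theta_-$ between $t$ and $t+2\log(2L)+1$. So \eqref{angles} gives $\int_I\epsilon\,dt\le C\eta\log L$, whence
\begin{equation}\label{eps}
\int_I\frac\epsilon\phi\,dt\le C\eta L^{6/7}.
\end{equation}
We shall follow $u$ along the two curves $\vartheta_\pm(t)=\pm(\Theta_\pm(t)-\phi(t))$. Their endpoints $\zeta_j^\pm=e^{t_j+i\vartheta_\pm(t_j)}$ satisfy \eqref{points}.

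\smallskip
{\sl Step 2: the curvature between the curves.} Let $A(t)=\int_{\vartheta_-}^{\vartheta_+}2\Lambda^2\,d\vartheta$. We claim that
\begin{equation}\label{area}
\phi A\ge1-\epsilon/\phi-C\phi^{5/4}-C\eta\phi^{1/4}.
\end{equation}
Fix $t$, let $a$ and $y$ refer to $U_t$, and put $\psi=\phi^{1/4}<\beta$. The points $e^{t\pm i\theta_\pm(t)}$ are not in $\Sigma$, so $\Lambda\ge1/(2(y+\epsilon))$. The two arcs where $\phi\le y\le\psi$ therefore contribute at least $1/(\phi+\epsilon)-1/\psi$ to $A$.

Now let $y\ge\psi$. By \eqref{fast}, \eqref{sector} and \eqref{h}, the function $g=1-\lambda/\lambda_{U_t}$ satisfies $g(e^t)\le\eta+2m^{-2}\le\eta+\phi$. Integrating \eqref{sector} along the circle $|\zeta|=e^t$, and noting that $m^{-2}\log(1/\psi)$ is bounded, we get
\[
K_{U_t}(e^t,e^{t+i\vartheta})\le\tfrac12\log(1/y)+C.
\]
Lemma \ref{stable} gives $g(e^{t+i\vartheta})\le C(\eta+\phi)y^{-2}$. Hence
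\[
2\Lambda^2\ge\frac1{2a^2\sin^2(y/a)}-\frac{C(\eta+\phi)}{y^4}.
\]
The arc where $y\ge\psi$ thus contributes at least
\[
\frac1a\cot\frac\psi a-\frac{C(\eta+\phi)}{\psi^3}\ge\frac1\psi-C\psi-\frac{C\eta}{\psi^3}.
\]
Adding the contributions and multiplying by $\phi$ proves \eqref{area}.

\smallskip
{\sl Step 3: concavity along the curves.} Put $N_\pm=\mp u_\vartheta(t,\vartheta_\pm)$. We apply \eqref{conc} to three kinds of segments in $U_t$. First, the radial segments $(0,2e^{t+i\vartheta})$ give $|u_t|\le1$ for $\vartheta_-\le\vartheta\le\vartheta_+$. Second, take the segment of length $\beta e^t$ that leaves $e^{t+i\vartheta_\pm}$ orthogonally to the radius, away from the nearer side. It gives $N_\pm\ge-1/\beta$. Third, take the segment of length $(m^2-1)e^t$ that leaves the same point in the direction $e^{\pm i\Theta_\pm}$. It gives
\[
u_t(t,\vartheta_\pm)\cos\phi-N_\pm\sin\phi\ge-\frac1{m^2-1}.
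\]
Let $\omega=\tan\phi+\phi'$. Since $|\phi'|\le\phi/m$, we have $0<\phi+\phi'\le\omega\le2\phi$. Almost everywhere on $I$,
\[
\frac d{dt}u(t,\vartheta_\pm(t))=u_t+(\phi'+|\Theta_\pm'|)N_\pm\ge\omega N_\pm-C|\Theta_\pm'|-Cm^{-2}.
\]
On the other hand,
\[
N_++N_-=-\int_{\vartheta_-}^{\vartheta_+}u_{\vartheta\vartheta}\,d\vartheta\ge A+J,\qquad J(t)=\int_{\vartheta_-}^{\vartheta_+}u_{tt}\,d\vartheta.
\]
Let $Q=u(t,\vartheta_+)+u(t,\vartheta_-)-\log\phi$. Combining these inequalities with \eqref{area}, we find
\begin{equation}\label{Q}
Q'\ge1+\omega J-2\epsilon/\phi-C\big(\phi^{5/4}+\eta\phi^{1/4}+|\Theta_+'|+|\Theta_-'|\big).
\end{equation}

It remains to integrate over $I$. We have
\[
J=\frac d{dt}\int_{\vartheta_-}^{\vartheta_+}u_t\,d\vartheta-u_t(t,\vartheta_+)\vartheta_+'+u_t(t,\vartheta_-)\vartheta_-'.
\]
Here $|u_t|\le1$, and the total variations of $\vartheta_\pm$ are at most $C$. The supremum and the total variation of $\omega$ are at most $C(\phi_1+\phi_2)$. Integration by parts therefore gives $|\int_I\omega J\,dt|\le C(\phi_1+\phi_2)$. Finally,
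\[
\int_I\phi^{5/4}\,dt\le C(\phi_1^{1/20}+\phi_2^{1/20}),\qquad\int_I\phi^{1/4}\,dt\le CL^{19/24},
\]
and $\int_I|\Theta_\pm'|\,dt\le C\eta$. With \eqref{eps}, these bounds turn \eqref{Q} into \eqref{gain}.
\end{proof}

\section{Segments ending at the boundary}\label{segments}

In this section we compare the decay of $\rho_v$ along a segment with the Kobayashi distance between its points. Let $p\in\partial D$ and $p+b\in D$. For $t\le0$ put
\[
w(t)=p+e^tb,\qquad u(t)=\log\rho_v(w(t)),\qquad|x|_t=k(w(t);e^tx).
\]
The contractions with center $p$ map $D$ into itself, so the norms $|\cdot|_t$ are nondecreasing in $t$. By \eqref{graham},
\begin{equation}\label{room}
p+e^tx\in D\qquad\text{whenever }|x-b|_t<1/2.
\end{equation}
The number $|b|_t$ is the Kobayashi speed of $w(t)$. We assume that, for some $R\ge1/2$,
\begin{equation}\label{speed}
|b|_t\le R+e^t\qquad(t\le0),
\end{equation}
and we put $\beta=\pi/(4R)$. Constants in this section depend only on an upper bound for $R$.

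\begin{lemma}\label{crude}
For $s\le t\le0$ we have $u(t)-u(s)\ge\frac12(t-s)-C(1+t-s)^{6/7}$.
\end{lemma}

\begin{proof}
Replacing $b$ by $e^tb$, we may assume $t=0$. The slice of the line $p+\zeta b$ contains the disc of center $1$ and radius $\beta_0=1/(2R+2)$, hence it contains $S(\beta_0,1)$. For large $L$, apply Proposition \ref{edges} on $[-2L,-L]$ with the angle $\beta_0$, $\eta=1$ and $\phi_1=\phi_2=\phi_*$. By \eqref{points} and \eqref{conc2}, $\rho(\zeta_j^\pm)$ is comparable to $\rho(e^{t_j})$. Hence
\[
u(-L)-u(-2L)\ge L/2-CL^{6/7}.
\]
Sum over $L=|s|/2,|s|/4,\dots$ as long as $L$ is large enough. What is left of $[s,0]$ has bounded length, and $|u'|\le2(R+1)$ by \eqref{conc} and \eqref{graham}.
\end{proof}

This lemma would already give every exponent below $1/(4R)$ in \eqref{E2}. To reach $1/(4R)$ we must bound the error in terms of the {\sl defect}
\[
E(s,t)=\int_s^t(R+e^\tau)\,d\tau-K(w(s),w(t))\ge0
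\]
rather than the length $t-s$. By the triangle inequality, the defects of nonoverlapping subintervals of $[s,t]$ add up to at most $E(s,t)$.

Fix $T>0$ and put $\Gamma=1+E(-T,0)$. On intervals much longer than $\Gamma$, we can tilt the slice slightly so that Proposition \ref{edges} applies with small $\eta$.

\begin{lemma}\label{tilt}
There is a constant $X_*$ with the following property. Let $L=t_2-t_1$, and assume that $[t_1-L,t_2+L]\subset[-T,0]$ and $X:=L/\Gamma\ge X_*$. Then there is $\tilde b\in\HH$ such that
\begin{enumerate}
\item $|\tilde b-b|_t\le CX^{-1/20}\le1/4$ for $t\le t_2$,
\item $p+\zeta\tilde b\in D$ for $\zeta\in S(\beta-CX^{-7/8},e^{t_2+L/4})$,
\item $k(p+e^t\tilde b;e^t\tilde b)\ge R-6/X$ for $t_1-L/2\le t\le t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=X^{9/10}$. The interval $[t_2+L/2,t_2+3L/4]$ contains at least $L/(8M)$ nonoverlapping intervals of length $M$. One of them, say $I_0=[t_0,t_0+M]$, has defect at most $8X^{-1/10}$. Since $t_0+M\le-X/4$, we get
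\begin{equation}\label{param}
|K(w(t_0),w(t))-R(t-t_0)|\le CX^{-1/10}\qquad(t\in I_0).
\end{equation}

Let $t\in I_0$. On the geodesic segment from $w(t_0)$ to $w(t_0+M)$, let $q$ be the point nearest to $w(t)$, and put $r=K(q,w(t))$. The curvature is at most $-1$, so each end $x$ of the segment satisfies $\cosh K(x,w(t))\ge\cosh K(x,q)\cosh r$. Hence $K(x,w(t))\ge K(x,q)+\log\cosh r$. Adding these inequalities for the two ends gives $2\log\cosh r\le E(t_0,t_0+M)$, so $r\le CX^{-1/20}$.

The strip $\{|\im\xi|<\beta\}$ has Poincar\'e density $R/\sin(2Ry)$, where $y=\beta-|\im\xi|$. Let $\Phi$ be a holomorphic isometry of this strip into $D$ such that $\Phi(t_0)=w(t_0)$ and $\Phi([t_0,\infty))$ contains the geodesic segment above. By \eqref{param} and the bound on $r$, for $t\in I_0$ and $y=\beta-|\vartheta|>0$,
\[
K(\Phi(t),w(t))\le CX^{-1/20},\qquad K(\Phi(t+i\vartheta),w(t))\le\tfrac12\log(1/y)+C.
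\]
Put $f(\xi)=e^{-\xi}(\Phi(\xi)-p)$. By \eqref{growth} and the monotonicity of the norms,
\[
|f(t)-b|_{t_0}\le CX^{-1/20},\qquad|f(t+i\vartheta)|_{t_0}\le C/y\qquad(t\in I_0).
\]
Now average:
\[
H(\vartheta)=\frac1M\int_{I_0}f(t+i\vartheta)\,dt,\qquad\tilde b=H(0).
\]
Then (1) holds, and in fact it holds for all $t\le t_0$.

For $t\in I_0$, the point $p+e^{t_0+i\vartheta}f(t+i\vartheta)$ lies on the segment from $p$ to $\Phi(t+i\vartheta)$. By convexity, $p+e^{t_0+i\vartheta}H(\vartheta)\in\overline D$. Since $f$ is holomorphic,
\[
H'(\vartheta)=\frac iM\big(f(t_0+M+i\vartheta)-f(t_0+i\vartheta)\big).
\]
Hence $|H(\vartheta)-\tilde b|_{t_0}\le C(\log M)/M$ for $|\vartheta|\le\beta-1/M$. Let $\mu=X^{-7/8}$. For such $\vartheta$ and large $X$, the vector
\[
x=\tilde b+\frac{1-\mu}\mu e^{i\vartheta}\big(\tilde b-H(\vartheta)\big)
\]
satisfies $|x-b|_{t_0}<1/2$. By \eqref{room}, the point
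\[
(1-\mu)\big(p+e^{t_0+i\vartheta}H(\vartheta)\big)+\mu(p+e^{t_0}x)=p+e^{t_0}\big((1-\mu)e^{i\vartheta}+\mu\big)\tilde b
\]
belongs to $D$. The numbers $(1-\mu)e^{i\vartheta}+\mu$ have modulus at least $1/2$, and their arguments cover $[-\beta+C\mu,\beta-C\mu]$. Joining these points of $D$ to $p$ gives (2).

By (1) and \eqref{room}, $K(p+e^t\tilde b,w(t))\le1$ for $t\le t_2$. So the curve $p+e^t\tilde b$ has length at least $RL/2-\Gamma-2$ on $[t_1-L,t_1-L/2]$. Its speed is nondecreasing in $t$, and (3) follows.
\end{proof}

\begin{proposition}\label{key}
Under assumption \eqref{speed}, for every $T>0$,
\[
W(w(-T))\le C\,W(w(0))\exp\Big(-\frac{K(w(0),w(-T))}{2R}\Big).
\]
\end{proposition}

\begin{proof}
By the definition of $\Gamma$, $RT\ge K(w(0),w(-T))+\Gamma-2$. Since $\Gamma/(2R)-C\Gamma^{6/7}$ is bounded below, it suffices to prove, for every unit vector $v$, that
\begin{equation}\label{goal}
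u(0)-u(-T)\ge T/2-C\Gamma^{6/7}.
\end{equation}
We may enlarge $X_*$ as needed below. If $T<4X_*\Gamma$, then \eqref{goal} follows from Lemma \ref{crude}. Otherwise let $L$ run through $T/4,T/8,\dots,L_0$, where $L_0$ is the last of these numbers that is at least $X_*\Gamma$. The intervals
\[
[-2L,-L]\qquad\text{and}\qquad[-T+L,-T+2L]
\]
tile $[-T+L_0,-L_0]$, and Lemma \ref{tilt} applies to each of them. At each endpoint $t$ of these intervals put
\begin{gather*}
\phi(t)=\Big(\frac{\min\{-t,T+t\}}\Gamma\Big)^{-1/30},\qquad x^\pm(t)=e^{\pm i(\beta-\phi(t))}b,\\
P(t)=\log\frac{\rho_v(p+e^tx^+(t))\,\rho_v(p+e^tx^-(t))}{\phi(t)}.
\end{gather*}
We shall see that the two points used here belong to $D$.

Let $[t_1,t_2]$ be one of the intervals, with length $L=X\Gamma$, and take $\tilde b$ from Lemma \ref{tilt}. The numbers $\phi_j=\phi(t_j)$ are $X^{-1/30}$ and $(2X)^{-1/30}$ in some order. Apply Proposition \ref{edges} to the line $p+\zeta\tilde b$, with the angle $\beta-CX^{-7/8}$ and with $\eta$ a suitable constant multiple of $X^{-7/8}$. Then $\eta L^{6/7}\le C\Gamma^{6/7}X^{-1/56}$.

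We now return to the original line. Put $\tilde x_j^\pm=e^{-t_j}\zeta_j^\pm\tilde b$. By \eqref{points} and Lemma \ref{tilt}(1),
\[
|\tilde x_j^\pm-x^\pm(t_j)|_{t_j}\le CX^{-1/20}.
\]
The convex set $D_j=\{x:p+e^{t_j}x\in D\}$ contains the $|\cdot|_{t_j}$-ball of center $\tilde b$ and radius $1/4$. By the last condition in \eqref{points}, $\tilde x_j^\pm$ is a convex combination of $\tilde b$, with weight $\phi_j/8$, and a point of $D_j$. So $D_j$ contains the ball of radius $\phi_j/32$ around $\tilde x_j^\pm$. For large $X_*$ it then contains the ball of radius $\phi_j/64$ around $x^\pm(t_j)$. By \eqref{conc2}, replacing $\tilde x_j^\pm$ by $x^\pm(t_j)$ changes $\log\rho_v$ by at most $CX^{-1/60}$. Thus \eqref{gain} gives
\[
P(t_2)-P(t_1)\ge L-C\Gamma^{6/7}X^{-1/600}.
\]

The values of $X$ form a geometric progression, and each occurs twice. Summing, we get
\[
P(-L_0)-P(-T+L_0)\ge T-2L_0-C\Gamma^{6/7}.
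\]
At these two extreme points $\phi\ge(2X_*)^{-1/30}$, so $|P-2u|\le C$ there, by \eqref{conc2} and \eqref{room}. Finally, apply Lemma \ref{crude} to $[-L_0,0]$ and $[-T,-T+L_0]$. Since $L_0<2X_*\Gamma$, we obtain \eqref{goal}.
\end{proof}

\section{H\"older extension of convex maps}\label{final}

In this section we combine the previous results to finish the proofs of Theorems \ref{main} and \ref{radii}.

\begin{proposition}\label{width}
Let $F$ be normalized, let $R\ge1/2$, and let $w\in D$ satisfy $\|w\|\le R$. Then
\[
W(w)\le C_R\,e^{-K(0,w)/(2R)},\qquad W(w)\le C_{R,\gamma}\,\delta(w)^\gamma\quad(0<\gamma<1/2),
\]
where $C_R$ stays bounded when $R$ does.
\end{proposition}

Since $\delta(w;v)\le W(w)$ for unit vectors $v$, the second inequality says that $D$ is $m$-convex on bounded sets for every $m>2$.

\begin{proof}
If $2w\in D$, then $\delta\ge1/4$ on $[0,w]$ and $K(0,w)\le4R$, so \eqref{norm} suffices. Otherwise $w=(1-x)p$ with $p\in\partial D$ and $0<x\le1/2$. Take $b=-p$ and $T=\log(1/x)$ in Section \ref{segments}. Then $|b|_t\le|b|_0=\|p\|\le R/(1-x)$, so \eqref{speed} holds with $R/(1-x)$ in place of $R$. Proposition \ref{key} gives
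\[
W(w)\le Ce^{-(1-x)K(0,w)/(2R)}.
\]
Since $xK(0,w)\le2Rx\log(1/x)\le2R$, the first inequality follows. Lemma \ref{crude} gives $W(w)\le C_{R,\gamma}x^\gamma$, and $x\le2\delta(w)$.
\end{proof}

\begin{proof}[Proof of \eqref{E2}]
Constants in this proof depend only on $R$. Let $h=\|z-z'\|/2$ and consider the broken line through $z$, $(1-h)z$, $(1-h)z'$, $z'$. Let $x$ be a point of it and $s=1-\|x\|$. Then $x$ is within distance $2s$ of $z$ or $z'$. Hence $\|F(x)\|\le C$, by \eqref{E1} if $s$ is small and by \eqref{norm} otherwise. Proposition \ref{rough} improves this to $\|F(x)\|\le R_s:=R+Cs^c$. Since $e^{-2K_\B(0,x)}\le s$, Proposition \ref{width} and \eqref{dF} give
\[
\|dF_x\|\le Cs^{1/(4R_s)-1}\le Cs^{1/(4R)-1}.
\]
The last step holds because $s^c\log(1/s)$ is bounded.

We finish with the Hardy--Littlewood argument. We have $s\ge\tau$ at $(1-\tau)z$ and at $(1-\tau)z'$, and $s\ge h$ on the middle segment. Integration along the broken line gives $\|F(z)-F(z')\|\le Ch^{1/(4R)}$.
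\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{radii}]
Let $\beta=\arcsin(r_1/r_2)$ and $R=\pi/(4\beta)$. For $p\in\partial D$, the slice of the line $(1-\zeta)p$ contains the disc $|\zeta-1|<\sin\beta$ and has $0$ on its boundary. So it contains $S(\beta,\cos\beta)$. By \eqref{sector}, condition \eqref{speed} holds for $b=-x_0p$, where $x_0>0$ is small and depends only on $\beta$.

The points $(1-x)p$ with $x_0\le x\le1$ are at bounded Kobayashi distance from $0$, uniformly in $p$. Also $W$ is bounded on $D$, by \eqref{conc2}. Proposition \ref{key} therefore gives $W(w)\le Ce^{-K(0,w)/(2R)}$ on all of $D$. Hence $\|dF_z\|\le C(1-\|z\|)^{\beta/\pi-1}$, and we integrate as in the previous proof.
\end{proof}

\begin{proof}[Proof of optimality in Theorems \ref{main} and \ref{radii}]
Choose orthonormal vectors $e_1,e_2$, and write $z=(z_1,\hat z)$ with $z_1=\langle z,e_1\rangle$ and $\hat z\perp e_1$. Let $f$ map $\D$ conformally onto a convex domain $\Omega$, with $f(0)=0$ and $f'(0)>0$. Then
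\[
F_f(z)=\big(f(z_1),\sqrt{f'(z_1)}\,\hat z\big)
\]
maps $\B$ biholomorphically onto $\{w:w_1\in\Omega,\ \|\hat w\|^2<1/\lambda_\Omega(w_1)\}$. Roper and Suffridge \cite{RS} proved that this domain is convex when $\HH=\C^n$. The same then holds in general, since any two points lie in a finite-dimensional subspace containing $e_1$.

For $f(\zeta)=\frac12\log\frac{1+\zeta}{1-\zeta}$, the point $e_1$ is an infinite discontinuity, and $\chi(F_f((1-h)e_1),\infty)\sim2/\log(1/h)$ as $h\to0$. So the order in \eqref{E1} is optimal.

Next let $R>1/2$, $\alpha=1/(2R)$ and
\[
f(\zeta)=R\Big(1-\Big(\frac{1-\zeta}{1+\zeta}\Big)^\alpha\Big).
\]
This function maps $\D$ onto a convex sector, and $F_f$ is normalized. As $h\to0$,
\[
R-f(1-h)\sim R(h/2)^\alpha,\qquad f'(1-h)\sim(h/2)^\alpha/(2h).
\]
For small $h$, consider the points of $\B$
\begin{gather*}
z=(1-h,\sqrt h\,e_2),\qquad z'=(1-2h,\sqrt h\,e_2),\\
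z''=\big(1-2h,\sqrt{hf'(1-h)/f'(1-2h)}\;e_2\big).
\end{gather*}
Since $2R^2>1/2$, their images have norm less than $R$. We have $\|z-z'\|=h$, while the second components give $\|F_f(z)-F_f(z')\|\ge ch^{\alpha/2}$. As $\alpha/2=1/(4R)$, the exponent in \eqref{E2} is optimal. Moreover $\|z-z''\|\ge c\sqrt h$ and $\|F_f(z)-F_f(z'')\|\le Ch^\alpha$. Letting $\alpha$ approach $1$ shows that the exponent $2$ in \eqref{E3} cannot be lowered for any $R>1/2$.

Finally, let $\Omega$ be the interior of the convex hull of $r_1\D\cup\{r_2\}$, and let $F(z)=(f(z_1),\sqrt{r_1f'(z_1)}\,\hat z)$. Since $r_1\D\subset\Omega\subset r_2\D$,
\[
r_1^2-|w_1|^2\le r_1/\lambda_\Omega(w_1)\le r_2^2-|w_1|^2\qquad(w_1\in\Omega).
\]
So $B(0,r_1)\subset F(\B)\subset B(0,r_2)$. At $f(1)=r_2$, the domain $\Omega$ has a corner with straight sides and angle $\alpha\pi=2\arcsin(r_1/r_2)$. By Schwarz reflection, $f'(1-h)\sim ch^{\alpha-1}$. The points $z,z'$ above again give $\|F(z)-F(z')\|\ge ch^{\alpha/2}$, so the exponent in Theorem \ref{radii} is optimal.
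\end{proof}

\begin{thebibliography}{99}

\bibitem{BG1} F. Bracci, H. Gaussier, {\sl Horosphere topology}, arXiv:1605.04119.

\bibitem{BG2} F. Bracci, H. Gaussier, {\sl A proof of the Muir--Suffridge conjecture for convex maps of the unit ball in $\C^n$}, Math. Ann. 372 (2018), 845--858.

\bibitem{BGZ1} F. Bracci, H. Gaussier, A. Zimmer, {\sl Homeomorphic extension of quasi-isometries for convex domains in $\C^d$ and iteration theory}, Math. Ann. 379 (2021), 691--718.

\bibitem{BGZ2} F. Bracci, H. Gaussier, A. Zimmer, {\sl The geometry of domains with negatively pinched K\"ahler metrics}, arXiv:1810.11389.

\bibitem{FV} T. Franzoni, E. Vesentini, {\sl Holomorphic maps and invariant distances}, North-Holland, Amsterdam, 1980.

\bibitem{GP} F. W. Gehring, Ch. Pommerenke, {\sl On the Nehari univalence criterion and quasicircles}, Comment. Math. Helv. 59 (1984), 226--242.

\bibitem{GR} K. Goebel, S. Reich, {\sl Uniform convexity, hyperbolic geometry, and nonexpansive mappings}, Marcel Dekker, New York, 1984.

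\bibitem{Gr} I. Graham, {\sl Sharp constants for the Koebe theorem and for estimates of intrinsic metrics on convex domains}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 233--238.

\bibitem{LWZ} J. Liu, H. Wang, Q. Zhou, {\sl The Gehring--Hayman type theorems on complex domains}, arXiv:2005.02594.

\bibitem{Me} P. R. Mercer, {\sl Complex geodesics and iterates of holomorphic maps on convex domains in $\C^n$}, Trans. Amer. Math. Soc. 338 (1993), 201--211.

\bibitem{MS} J. R. Muir, Jr., T. J. Suffridge, {\sl Unbounded convex mappings of the ball in $\C^n$}, Proc. Amer. Math. Soc. 129 (2001), 3389--3393.

\bibitem{RS} K. A. Roper, T. J. Suffridge, {\sl Convex mappings on the unit ball of $\C^n$}, J. Anal. Math. 65 (1995), 333--347.

\bibitem{Ru} W. Rudin, {\sl Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.

\bibitem{Sa} A. D. Sarkar, {\sl Bi-H\"older extensions of quasi-isometries of invariant metrics}, arXiv:2612.33183.

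\bibitem{Z1} A. Zimmer, {\sl Characterizing strong pseudoconvexity, obstructions to biholomorphisms, and Lyapunov exponents}, arXiv:1703.01511.

\bibitem{Z2} A. Zimmer, {\sl Subelliptic estimates from Gromov hyperbolicity}, arXiv:1904.10861.

\end{thebibliography}

\end{document}
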